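# A short proof of Burago's bi-Lipschitz theorem for Alexandrov surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burago proved that closed surfaces of bounded integral curvature are uniformly bi-Lipschitz equivalent under natural bounds on their topology, diameter, negative curvature and short loops. We give a short direct proof. After uniformization, the conformal factor is a logarithmic potential. We remove it by the flow of one explicit time-dependent vector field, whose distortion is bounded by Gronwall's inequality.

## 1. Introduction

An *Alexandrov surface* is a connected two-dimensional manifold of bounded integral curvature [AZ, Res]. Its curvature is a signed measure $\omega=\omega^+-\omega^-$. Let $\mathfrak M=\mathfrak M(\chi,D,C,l,\epsilon)$ be the class of closed oriented Alexandrov surfaces $M$ of Euler characteristic $\chi$ such that

- **(i)** $\operatorname{diam}M\le D$;
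- **(ii)** $\omega^-(M)\le C$;
- **(iii)** every simple closed curve of length less than $l$ bounds a disc $\mathbf D\subset M$ with $\omega^+(\mathbf D)\le 2\pi-\epsilon$.

**Theorem 1** (Burago [Bur, Theorem 1]). *There is $L=L(\chi,D,C,l,\epsilon)$ such that any two surfaces in $\mathfrak M$ are related by an $L$-bi-Lipschitz homeomorphism.*

The disc in (iii) includes its boundary. We use this convention only for the sphere, where it is necessary: with open discs, arbitrarily small doubled equilateral triangles would satisfy (iii).

### Previous results

Bonk and Lang [BL] proved that a complete Alexandrov plane with $\omega^+<2\pi$ and $\omega^-<\infty$ is bi-Lipschitz equivalent to $\mathbb R^2$, with an explicit constant. Belen'kii and Burago [BB] proved a version of Theorem 1 without a uniform constant.

The only proof of Theorem 1 that I know is Burago's, which argues by contradiction. It uses:

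- the theorem of [BB];
- Shioya's description of Gromov–Hausdorff limits [Sh];
- Lipschitz approximation by polyhedra, and triangulations with controlled angles;
- several lemmas on almost flat triangles;
- a refined analysis of the construction in [BL].

The later compactness theorems of Debin [De] and Chen–Li [CL] give uniform convergence of distances, which does not yield Lipschitz bounds.

Using Reimann's quasiconformal flows [Rei], Bonk, Heinonen and Saksman [BHS] constructed bi-Lipschitz parametrizations for conformal factors on $\mathbb R^n$ given by logarithmic potentials of measures of *small* total variation. Wang [Wa] removed smallness for smooth metrics, but with a constant depending on the metric. Theorem 1 needs large measures and uniform constants together.

### What is new

We prove the following statement from scratch and deduce Theorem 1 from it.

On a Riemannian manifold $(S,h)$, write $|xy|$ for the distance and $B(x,r)$ for open balls. For a function $u$, put
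$$d_u(x,y)=\inf_\gamma\int_\gamma e^u\,ds,$$
where $\gamma$ runs over rectifiable paths from $x$ to $y$. Logarithmic potentials of finite measures are finite outside a set of zero length, so these integrals make sense for them.

**Theorem 2.** *Let $0<a<1$ and $m>0$. Let $(S,h)$ be a closed connected Riemannian manifold with sectional curvatures in $[-1,1]$ and injectivity radius at least $3$. Let $\mu$ be a signed measure with $|\mu|(S)\le m$ and $\mu^+(B(x,3))\le a$ for all $x$. Put*
$$u(x)=\int\log^+\frac1{|xp|}\,d\mu(p).$$
*Then there is a bi-Lipschitz homeomorphism $(S,d_u)\to(S,h)$ whose constant depends only on $a$ and $m$.*

The idea of flowing along a superposition of radial vector fields comes from [BHS]. The new point is that distances in all the intermediate metrics $d_{tu}$, $0\le t\le1$, are known in advance up to a bounded factor (Lemma 3). We build this information into the radial fields. The logarithm of the distortion then satisfies a *linear* integral inequality, so no smallness is needed (Lemma 4).

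Section 3 reduces Theorem 1 to Theorem 2 by a length–area argument. Its inputs are the classical conformal representation of Alexandrov surfaces, an area bound, and standard facts about constant curvature metrics. No result of [Bur], [BB], [BL], [Sh] or [BHS] is used, and there are no triangulations or gluings of maps.

## 2. Proof of Theorem 2

Let $(S,h)$ be as in Theorem 2. A *kernel* is a function
$$k(s)=\int_s^\infty\psi(\tau)\,\frac{d\tau}{\tau},\qquad\text{where } 0\le\psi\le1\text{ and }\psi=0\text{ on }[1,\infty).$$
Thus $k$ is nonincreasing, vanishes on $[1,\infty)$, and satisfies $|k(s)-k(s')|\le|\log (s/s')|$. An example is $\log^+(1/s)$. We call $k$ *smooth* if $\psi\in C_c^\infty(0,1)$. A smooth kernel is constant near $0$.

In the next two lemmas, $k$ is a kernel and $\mu$ is a signed measure with
$$|\mu|(S)\le m,\qquad \mu^+(B(x,2))\le a\quad\text{for all }x.\tag{1}$$
We put
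$$u(x)=\int k(|xp|)\,d\mu(p),\qquad U(x,r)=\int k(r+|xp|)\,d\mu(p).$$
Note that $U(x,r)=0$ for $r\ge1$.

### Distances

The first lemma consists of two applications of Jensen's inequality. Estimates of this type go back to Reshetnyak.

**Lemma 3.** *There is $A=A(a,m)$ such that, for $r=|xy|>0$ and any shortest $h$-geodesic $[xy]$,*
$$e^{-A}\,re^{U(x,r)}\le d_u(x,y)\le\int_{[xy]}e^u\,ds\le e^{A}\,re^{U(x,r)}.$$

*Proof.* Let $z$ be a point with $s=|xz|\le r$. For every $p$,
$$\big|s-|xp|\big|\le|zp|\le r+|xp|\le|zp|+2r.$$
Hence
$$0\le k(|zp|)-k(r+|xp|)\le\Lambda_p(s):=\log\Big(1+\frac{2r}{\big|s-|xp|\big|}\Big).\tag{2}$$
Since $(1+t)^a\le1+t^a$, we have, for every $p$,
$$\frac1r\int_0^re^{a\Lambda_p(s)}\,ds\le1+\frac2r\int_0^{r/2}\Big(\frac{2r}{\tau}\Big)^ad\tau=1+\frac{4^a}{1-a}=:b.\tag{3}$$
In particular, the mean of $\Lambda_p$ on $[0,r]$ is at most $b/a$.

*Lower bound.* Put $F(s)=\int\Lambda_p(s)\,d\mu^-(p)$. By (2), $u(z)\ge U(x,r)-F(|xz|)$ whenever $|xz|\le r$. Along any path $\gamma$ from $x$ to $y$, the $1$-Lipschitz function $z\mapsto|xz|$ takes every value in $[0,r]$. Together with Jensen's inequality, this gives
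$$\int_\gamma e^u\,ds\ge e^{U(x,r)}\int_0^re^{-F(s)}\,ds\ge re^{U(x,r)}e^{-mb/a}.$$

*Upper bound.* Suppose first that $r\le1$. Then the difference in (2) vanishes for $p\notin B(x,2)$. By (1), there is a probability measure $\nu$ with $\mu^+|_{B(x,2)}\le a\nu$. By (2) and Jensen's inequality,
$$e^{u(z)-U(x,r)}\le\exp\int a\Lambda_p(s)\,d\nu(p)\le\int e^{a\Lambda_p(s)}\,d\nu(p).$$
Integrating along $[xy]$ and using (3), we obtain $\int_{[xy]}e^u\,ds\le b\,re^{U(x,r)}$.

If $r>1$, cover $[xy]$ by at most $2r$ subsegments of length $1$. Each contributes at most $b$, and $U(x,r)=0$. So we may take $A=\max\{mb/a,\log 2b\}$. ∎

### The flow

**Lemma 4.** *Suppose that $k$ is smooth and $\mu=\sum_{j=1}^N\mu_j\delta_{p_j}$, with distinct points $p_j$. Then there is an $e^{A'}$-bi-Lipschitz diffeomorphism $(S,d_u)\to(S,h)$, where*
$$A'=(A+2)(e^{\kappa m}-1),\qquad\kappa=\frac1{1-a}.$$

*Proof.* We construct diffeomorphisms $f_t$, $0\le t\le1$, that stretch every tangent vector at $x$ by roughly $e^{tu(x)}$. By Lemma 3, such a map must send points at distance $r$ from $p_j$ to points at distance roughly
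$$R_{t,j}(r)=re^{tU(p_j,r)}$$
from $f_t(p_j)$. We therefore rewrite the kernel in terms of this new radius.

*The new kernels.* The quantity $rk'(r+|p_jp|)$ lies in $[-1,0]$ and vanishes for $p\notin B(p_j,1)$. By (1),
$$\frac{d\log R_{t,j}}{d\log r}=1+t\int rk'(r+|p_jp|)\,d\mu(p)\ge1-a.$$
So $R_{t,j}$ is an increasing diffeomorphism of $[0,\infty)$, equal to the identity on $[1,\infty)$. Define $k_{t,j}$ by
$$k_{t,j}\big(R_{t,j}(r)\big)=k(r).\tag{4}$$
Then $k_{t,j}(s)$ is smooth in $(t,s)$, equals $k(0)$ for small $s$, and vanishes for $s\ge1$. Moreover,
$$|k_{t,j}(s)-k_{t,j}(s')|\le\kappa\,|\log(s/s')|.\tag{5}$$

*The radial fields.* For $q,z\in S$ put
$$W_{t,j}(q,z)=k_{t,j}(|qz|)\;\nabla_z\tfrac12|qz|^2\in T_zS,$$
understood as $0$ when $|qz|\ge1$. This is smooth in $(t,q,z)$. Fix $q$, write $s=|qz|$, and let $\xi\in T_zS$ be a unit vector. For $0<s<1$,
$$\langle\nabla_\xi W_{t,j},\xi\rangle=k_{t,j}(s)\operatorname{Hess}(\tfrac12s^2)(\xi,\xi)+s\,k_{t,j}'(s)\langle\nabla s,\xi\rangle^2.$$
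By Hessian comparison, $\operatorname{Hess}(\frac12s^2)(\xi,\xi)$ lies between $s\cot s$ and $s\coth s$, so it differs from $1$ by at most $s^2$. By (5), we have $|sk'_{t,j}(s)|\le\kappa$ and $s^2k_{t,j}(s)\le\kappa s^2\log(1/s)\le\kappa$. Therefore, for all $q$ and $z$,
$$\big|\langle\nabla_\xi W_{t,j},\xi\rangle-k_{t,j}(|qz|)\big|\le2\kappa.\tag{6}$$

*The maps.* On the compact manifold $S^N$, solve the smooth system
$$\dot q_i=\sum_j\mu_jW_{t,j}(q_j,q_i),\qquad q_i(0)=p_i,\qquad 0\le t\le 1.$$
Let $f_t$, with $f_0=\mathrm{id}$, be the flow of
$$V_t(z)=\sum_j\mu_jW_{t,j}(q_j(t),z).$$
Each $f_t$ is a diffeomorphism of $S$. By uniqueness of solutions, $f_t(p_j)=q_j(t)$.

*The distortion.* Define the continuous function
$$E(t)=\max\Big\{\big|\log|df_t(v)|-tu(x)\big|\;:\;x\in S,\ v\in T_xS,\ |v|=1\Big\}.$$
Then $f_t:(S,d_{tu})\to(S,h)$ is $e^{E(t)}$-bi-Lipschitz. The measure $t\mu$ also satisfies (1), so Lemma 3 gives, for $x\ne p_j$,
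$$\Big|\log\frac{|q_j(t)\,f_t(x)|}{R_{t,j}(|p_jx|)}\Big|\le E(t)+A.$$
By (4) and (5), it follows that
$$\big|k_{t,j}(|q_j(t)\,f_t(x)|)-k(|p_jx|)\big|\le\kappa\,(E(t)+A).\tag{7}$$
This also holds for $x=p_j$, where the left side is zero.

Let $v\in T_xS$ be a unit vector and put $\xi=df_t(v)/|df_t(v)|$. As for any flow,
$$\frac d{dt}\log|df_t(v)|=\langle\nabla_\xi V_t,\xi\rangle.$$
Now combine (6) and (7) and sum over $j$. Since $u(x)=\sum_j\mu_jk(|p_jx|)$ and $\sum_j|\mu_j|\le m$, we get
$$\Big|\frac d{dt}\log|df_t(v)|-u(x)\Big|\le\kappa m\,(E(t)+A+2).$$
Integrating in time and maximizing over $x$ and $v$ gives
$$E(t)\le\kappa m\int_0^t(E(\tau)+A+2)\,d\tau.$$
By Gronwall's inequality $E(1)\le A'$, so $f_1$ is the required map. ∎

### Passing to the limit

Let $\mu$ be as in Theorem 2 and let $k(s)=\log^+(1/s)$. Choose smooth kernels $k_n$ with $\psi_n\to1$ pointwise on $(0,1)$. Then $k_n\to k$ uniformly on $[r,\infty)$ for each $r>0$.

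Let $\mu_n$ be the image of $\mu$ under a Borel map $S\to S$ that has finite range and moves points by less than $1/n$. Each $\mu_n$ satisfies (1). The functions $U_n$ associated with $(k_n,\mu_n)$ satisfy $U_n(x,r)\to U(x,r)$ for all $x$ and all $r>0$.

Lemmas 3 and 4 give diffeomorphisms $g_n$ of $S$ such that, for $r=|xy|>0$,
$$e^{-A-A'}\,re^{U_n(x,r)}\le|g_n(x)\,g_n(y)|\le e^{A+A'}\,re^{U_n(x,r)}.\tag{8}$$
For $r\le1$, condition (1) gives $re^{U_n(x,r)}\le r^{1-a}$. So the $g_n$ are equicontinuous, and a subsequence converges uniformly to a map $g$.

Since $S$ is compact and each $g_n$ is onto, $g$ is onto. It satisfies (8) with $U$ in place of $U_n$. By Lemma 3 for $(k,\mu)$, the map $g:(S,d_u)\to(S,h)$ is $e^{2A+A'}$-bi-Lipschitz. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

### Classical facts used

A *peak* is a point of curvature $2\pi$, the largest possible value.

**(A) Conformal representation** (Reshetnyak and Huber, combined with uniformization; see [Res, §7], [Hu], [Tr, Théorème 7.1]). A closed oriented Alexandrov surface $M$ without peaks has an underlying Riemann surface $S$. Let $h$ be any conformal metric on $S$ of constant curvature $1$, $0$ or $-1$, with area $1$ in the flat case. Let $G$ be the Green function of $-\Delta_h$ with mean zero. Then, for some constant $c$,
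$$M=(S,d_w),\qquad w(x)=c+\int G(x,p)\,d\omega(p).$$

**(B) Area bound** (see, for example, [CL, Theorem 1.3]). In this situation,
$$\int_Se^{2w}\,dA_h\le\big(\pi+\tfrac12\omega^-(M)\big)(\operatorname{diam}M)^2.$$

**(C) Collars.** In positive genus, a simple closed $h$-geodesic of length $\sigma$ is the core of a conformally embedded cylinder $(0,T)\times\mathbb R/\mathbb Z$, where $T=T(\sigma)\to\infty$ as $\sigma\to0$. For flat tori, $T=\sigma^{-2}$. For hyperbolic surfaces this is the collar lemma [Bus, Chapter 4].

**(D) Mahler–Mumford compactness** [Mu]. Metrics $h$ as in (A), of fixed genus and with a fixed positive lower bound on the injectivity radius, form a $C^\infty$-compact family modulo diffeomorphisms. Consequently they have bounded diameter and are uniformly bi-Lipschitz equivalent to one another. Also,
$$\big|2\pi G(x,p)+\log|xp|\big|$$
is bounded uniformly over the family. Indeed, take a fixed cutoff $\eta$ equal to $1$ near $0$ and supported below the injectivity radius. Then $2\pi G(\cdot,p)+\eta(|\cdot p|)\log|\cdot p|$ has bounded Laplacian and bounded mean, and elliptic estimates are uniform on a compact family.

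### The reduction

Let $M\in\mathfrak M$. We may assume $\epsilon\le\pi$. Call a positive quantity *controlled* if it lies between two positive constants depending only on $\chi,D,C,l,\epsilon$. By Gauss–Bonnet,
$$|\omega|(M)=2\pi\chi+2\omega^-(M)\le4\pi+2C,$$
and $\omega^+(M)\ge4\pi$ if $M$ is a sphere.

Condition (iii) excludes peaks. Indeed, every point $p$ has arbitrarily small disc neighbourhoods with arbitrarily short boundary [AZ, Chapter III]. If $p$ is a peak, such a neighbourhood has $\omega^+\ge2\pi$. Its exterior is a disc only on the sphere, and there its $\omega^+$-mass tends to $\omega^+(M\setminus\{p\})\ge2\pi$. This contradicts (iii).

So we may write $M=(S,d_w)$ as in (A). Balls below refer to $h$.

**Step 1. Long cylinders contain short circles.** Put $T_0=(\pi+C/2)D^2/l^2$. Suppose $S$ contains a conformal cylinder $(0,T)\times\mathbb R/\mathbb Z$ with $T>T_0$. Let $\ell(t)$ be the $M$-length of the circle at height $t$. By Cauchy–Schwarz and (B),
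$$\int_0^T\ell(t)^2\,dt\le\int_Se^{2w}\,dA_h\le T_0\,l^2.$$
Hence one of these circles has $M$-length less than $l$.

**Step 2. Normalization.** We claim that $h$ and a controlled $\rho\le1$ can be chosen so that

- **(a)** the injectivity radius of $h$ exceeds $\rho$;
- **(b)** for $s\le\rho$, the set $S\setminus B(x,s)$ is never a disc of $\omega^+$-mass less than $2\pi$;
- **(c)** some closed $h$-geodesic $\gamma$ of controlled $h$-length has $M$-length at least $l$.

*Positive genus.* This is a standard argument; compare [KS, §3]. Let $\gamma$ be a shortest closed $h$-geodesic. It is simple and noncontractible, and its length $\sigma$ is twice the injectivity radius.

By (iii), $\gamma$ and all the circles of its collar have $M$-length at least $l$. So Step 1 and (C) bound $\sigma$ from below. An embedded ball of radius $\sigma/2$ has area at least $\pi\sigma^2/4$, and the area of $h$ is determined by $\chi$. This bounds $\sigma$ from above.

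Thus (a) and (c) hold with $\rho=\min\{1,\sigma/4\}$. Property (b) holds because $S\setminus B(x,s)$ has positive genus.

*The sphere.* Identify $S$ with $\mathbb C\cup\{\infty\}$ so that $\infty$ is not an atom of $\omega^+$. Among the closed Euclidean discs of $\omega^+$-mass at least $2\pi$, choose one, $Q$, of least radius. It exists because all these discs meet a fixed compact set, and the mass of a closed disc is upper semicontinuous in its centre and radius. Its radius is positive because there are no peaks.

After an affine change of coordinate, $Q=\{|z|\le1\}$. Take
$$ds_h=\frac{2|dz|}{1+|z|^2},\qquad\rho=\frac1{10}.$$
Property (a) is clear.

For (b), let $s\le\rho$. If $B(x,s)$ misses $Q$, its complement has mass at least $2\pi$. Otherwise $B(x,s)$ lies in $\{|z|<2\}$, where $|dz|\le\frac52ds_h$, so it is a Euclidean disc of radius at most $1/4$. By minimality its mass is less than $2\pi$, and its complement has mass greater than $2\pi$.

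For (c), minimality shows that the open unit disc has mass at most $2\pi$. So both closed hemispheres bounded by the equator $\gamma=\partial Q$ have mass at least $2\pi$. By (iii), $\gamma$ has $M$-length at least $l$.

**Step 3. Positive curvature does not concentrate.** By (a), the annulus $\{z: r_0<|xz|<\rho\}$ is a conformal cylinder whose circles are the metric circles about $x$. Its height is $\int_{r_0}^\rho ds/\lambda(s)$, where $\lambda(s)$ is $2\pi\sin s$, $2\pi s$ or $2\pi\sinh s$. Choose a controlled $r_0<\rho$ for which this height exceeds $T_0$.

By Step 1, for every $x$ some circle $\partial B(x,s)$ with $r_0<s<\rho$ has $M$-length less than $l$. By (b), the disc supplied by (iii) is the one containing $x$. Therefore
$$\omega^+(B(x,r_0))\le2\pi-\epsilon\qquad\text{for all }x\in S.$$

**Step 4. Conclusion.** Put $h'=(3/r_0)^2h$. By (a) and Step 3, Theorem 2 applies to $(S,h')$ with
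$$\mu=\frac{\omega}{2\pi},\qquad a=1-\frac{\epsilon}{2\pi},\qquad m=2+\frac C\pi.$$
Let $u$ and $d_u$ be the potential and the distance in that theorem, both formed with respect to $h'$.

By (D), the functions $2\pi G(x,p)$ and $\log^+(1/|xp|_{h'})$ differ by a uniformly bounded amount. Hence $w-c-u$ is uniformly bounded. So the length element $e^w\,ds_h$ of $M$ equals $e^c\,e^u\,ds_{h'}$ up to a controlled factor.

It remains to control $e^c$, and Lemma 3 does this in both directions:

- Two points at $h'$-distance $1$ have $d_u$-distance at least $e^{-A}$. Since $\operatorname{diam}M\le D$, this bounds $e^c$ from above.
- The geodesic $\gamma$ in (c) is covered by a controlled number of segments of $h'$-length $1$. On each of them, $\int e^u\,ds_{h'}\le e^A$. Since $\gamma$ has $M$-length at least $l$, this bounds $e^c$ from below.

Thus the identity $M\to(S,d_u)$ is bi-Lipschitz with a controlled constant. By Theorem 2, $M$ is bi-Lipschitz homeomorphic to $(S,h')$, and hence to $(S,h)$, with a controlled constant. Finally, by (a) and (D), the surfaces $(S,h)$ arising from different members of $\mathfrak M$ are uniformly bi-Lipschitz equivalent. This proves Theorem 1. ∎
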